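# A Faster Approximation Algorithm for Shortest Paths in Weighted 3-d Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal D$ be a polyhedral domain made of $n$ tetrahedra with positive weights, and let $\varepsilon\in(0,1)$. We give a deterministic algorithm that finds $(1+\varepsilon)$-approximate shortest paths from one vertex of $\mathcal D$ to all others in
$$O\Big(\mathcal C(\mathcal D)\,\frac n\varepsilon\,\log^3\frac2\varepsilon\,\Big(\log n+\log^2\frac2\varepsilon\Big)\Big)$$
time. The factor $\mathcal C(\mathcal D)$ is an average of local shape parameters and does not involve the weights. This lowers the exponent of $1/\varepsilon$ in the bound of Aleksandrov, Djidjev, Maheshwari and Sack from $2.5$ to $1$.

The analysis rests on a weighted count of the bending points of a shortest path, and on a near-linear method for approximate additive nearest neighbors between two planes. We also show that a weight-independent discretization with local edges needs $\Omega(n/\varepsilon)$ Steiner points.

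## 1 Introduction

### 1.1 Motivation

First-arrival times of seismic and acoustic waves are shortest path distances in a medium of varying slowness. A tetrahedral mesh with one weight per cell is a standard model of such a medium. The same model describes route planning through regions of unequal cost. For well-shaped meshes the known running times are already near-linear in the number of cells, so the main remaining expense is accuracy.

### 1.2 Problem formulation

The cost of a path in $\mathcal D$ is the integral of the weight along it. The WSP3D problem asks for paths from a source vertex to all other vertices, each costing at most $1+\varepsilon$ times the minimum. Section 2.1 gives the precise model, which is that of [1].

### 1.3 Challenges

Moving a bending point by $s$ should change the cost by about $s^2$, provided that first-order changes cancel. This suggests a spacing of $\sqrt\varepsilon$, and hence $1/\varepsilon$ Steiner points per face. There are two obstacles.

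First, segments near an edge of $\mathcal D$ are short. Approximating each of them within its own factor $1+\varepsilon$ leads to the roughly $\varepsilon^{-2}$ points per cell used in [1]. Allowing them larger errors requires control of their number and their weights, although the input weights are arbitrary.

Second, $1/\varepsilon$ points in a cell span $\varepsilon^{-2}$ graph edges. Processing these one pair of rows at a time, as in [1], would still cost about $\varepsilon^{-3/2}$ per cell.

### 1.4 Previous related work

The Euclidean shortest path problem among polyhedral obstacles is NP-hard [5]. Papadimitriou [13] and Clarkson [7] gave approximation schemes for it. Mitchell and Papadimitriou [12] introduced the planar weighted problem and described the local structure of its shortest paths. Sun and Reif [15] showed how to search a Steiner point graph without scanning all its edges. On weighted surfaces, Aleksandrov, Maheshwari and Sack [3] obtained time $O(\frac n{\sqrt\varepsilon}\log\frac n\varepsilon\log\frac1\varepsilon)$. Geometric factors are omitted in this subsection.

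For WSP3D, an algorithm with time $O(\frac n{\varepsilon^{3.5}}\log\frac1\varepsilon(\frac1{\sqrt\varepsilon}+\log n))$ was announced in [2]. The closest work to ours is that of Aleksandrov, Djidjev, Maheshwari and Sack [1]. It uses $O(\frac n{\varepsilon^2}\log\frac1\varepsilon)$ Steiner points and $O(\frac n{\varepsilon^{2.5}}\log\frac n\varepsilon\log^3\frac1\varepsilon)$ time. To our knowledge, this dependence on $\varepsilon$ has not been improved.

Cheng, Chiu, Jin and Vigneron [6] address the dependence on shape instead. They assume integer coordinates bounded by $N$ and integer weights bounded by $W$. When the skinny tetrahedra form clusters of constant size, their algorithm takes $O(n\varepsilon^{-O(1)}\log^{O(1)}(NW))$ time.

### 1.5 Contributions of this paper

- We solve WSP3D in time near-linear in $n/\varepsilon$, independently of the weights (Theorem 5.1). Our geometric factor, defined in (1), is an average over the cells. It differs from the factor in [1] and may be larger on a given input. Both are constant when aspect ratios are bounded and touching cells have comparable sizes.
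- We bound a weighted count of the bending points of a shortest path by the cost of the path (Theorem 2.1). As a result, $O(\mathcal C(\mathcal D)\frac n\varepsilon\log^2\frac2\varepsilon)$ Steiner points suffice.
- We find approximate additive nearest neighbors between two separated planar point sets in time near-linear in their size plus the inverse accuracy (Theorem 2.2).
- We show that our number of Steiner points is optimal, up to the factor $\log^2\frac2\varepsilon$, among weight-independent schemes with local edges (Proposition 3.1).

Several ideas come from earlier work. The graph framework and the treatment of vertex vicinities follow [1, 3]. The monotone quantity in Lemma 2.3 is familiar from billiards in a wedge. Lemma 2.4 is a version, with slack, of the Monge–Mather shortening lemma [16, Ch. 8]. Section 5 uses well-separated pairs [4]. It also batches the relaxations of Dijkstra's algorithm through additive nearest neighbor searches, as Wang and Xue [17] do for unit-disk graphs.

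### 1.6 Organization of the paper

Section 2 sets up the model and proves the two tools. Section 3 places the Steiner points, and Section 4 shows that the resulting graph approximates shortest paths. Section 5 gives the algorithm and the main theorem, and Section 6 concludes. The lower bound is proved in the Appendix.

## 2 Problem formulation and preliminaries

### 2.1 Model

The domain $\mathcal D$ is a connected union of $n$ closed tetrahedra, called *cells*. Two cells are disjoint or meet in a common vertex, edge or face. A *simplex* is a vertex, edge, face or cell. The *carrier* of a point is the smallest simplex containing it.

Each cell $T$ has a weight $w_T>0$. A simplex $\sigma$ has weight $w(\sigma)=\min_{T\supseteq\sigma}w_T$, and a point has the weight of its carrier. We write $\|\pi\|$ for the cost of a rectifiable path $\pi$. Computation is on a real RAM with square roots, and logarithms are to base 2.

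Let $D_T$ be the diameter of $T$ and $h_T$ its smallest altitude. The *aspect ratio* of $T$ is $D_T/h_T$. Among the cells sharing a vertex with a simplex $\sigma$, let $\rho_\sigma$ be the largest aspect ratio and $d_\sigma$ the smallest altitude. Thus $\tau\subseteq\sigma$ implies $\rho_\tau\le\rho_\sigma$ and $d_\tau\ge d_\sigma$. Put
$$\Lambda_T=\log\frac{2\rho_TD_T}{\varepsilon d_T},\qquad \mathcal C(\mathcal D)=\frac1n\sum_T\rho_T^4\log^5\frac{2\rho_TD_T}{d_T}.\tag{1}$$

For a vertex $v$, let $\lambda_v$ be its barycentric coordinate, extended by zero to the cells not containing $v$. This function is continuous and is $1/h_T$-Lipschitz on $T$. It is positive exactly at the points whose carrier contains $v$.

Let $r(x)$ be the distance from $x$ to the nearest vertex of its carrier. If the carrier is a face $f$, let $t(x)$ be the distance from $x$ to the boundary of $f$. Note that $t(x)\le r(x)$.

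We need two elementary estimates. Every dihedral angle $\gamma$ of $T$ satisfies
$$\sin\gamma\ge h_T/D_T.\tag{2}$$
Next, let $x$ have a face $f$ as carrier, and let $y$ be a point of a cell $T\supset f$ whose carrier does not contain $f$. Some vertex $v$ of $f$ has $\lambda_v(y)=0$, while $\lambda_v(x)\ge t(x)/D_T$. Hence
$$|xy|\ge t(x)/\rho_f.\tag{3}$$

A *linear path* is a sequence $x_0,\dots,x_m$ in which consecutive points are distinct and lie in a common cell. Let $\tau_i$ be the carrier of $x_i$. The segment $s_i=x_{i-1}x_i$ has length $l_i$. Its interior points have a common carrier $\sigma_i$, spanned by $\tau_{i-1}$ and $\tau_i$. Put $w_i=w(\sigma_i)$, and call $\mathbf p_i=w_i(x_i-x_{i-1})/l_i$ the *momentum* of $s_i$.

A shortest path is *reduced* if it is linear and has the fewest possible segments. The next lemma collects standard facts (cf. [12]).

**Lemma 2.1.** *Any two distinct vertices are joined by a reduced shortest path. On such a path, for $0<i<m$:*

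*(a) $\mathbf p_{i+1}-\mathbf p_i$ is orthogonal to $\tau_i$ (Snell's law);*

*(b) $\sigma_i\ne\sigma_{i+1}$, and in particular $\tau_i$ is not a cell.*

**Proof.** Given any path, take the lightest cell $T$ that it meets at an interior parameter value. Replace the part between its first and last points in $T$ by a segment charged at rate $w_T$. The two remaining parts avoid $T$ at interior parameter values. Recursing on them gives fewer than $2^n$ segments, each charged to a cell containing it, whose total charge is at most the original cost. The true cost of the new path is at most its charge. For each of the finitely many cell sequences, the minimum charge is attained by compactness. So a linear shortest path exists.

A small motion of $x_i$ within $\tau_i$ changes no carrier, and differentiating the cost gives (a). If $\sigma_i=\sigma_{i+1}$, we could delete $x_i$ without increasing the cost. This gives (b). $\square$

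### 2.2 A weighted count of bending points

Throughout this subsection, $\pi=(x_0,\dots,x_m)$ is a reduced shortest path between two vertices. We first show that a segment ending well inside a face is long.

**Lemma 2.2.** *If $\tau_i$ is a face $f$, then both segments at $x_i$ have length at least $t(x_i)/(2\rho_f)$.*

**Proof.** By (3), we need only consider a segment $s_j$ with $\tau_{j-1}=\tau_j=f$. By Lemma 2.1(b), its two neighbors have cells as carriers. By Snell's law, their momenta have tangential part $\mathbf p_j$. Their normal parts are nonzero, so both neighbors are heavier than $f$. At most one cell at $f$ is heavier than $f$, so both lie in the same cell $T$. They make the same angle $\theta\in(0,\pi/2)$ with $f$, where $\cos\theta=w(f)/w_T$.

Write $a=l_{j-1}$, $l=l_j$ and $b=l_{j+1}$. The three segments cost $w_T(a+b+l\cos\theta)$, and the chord $x_{j-2}x_{j+1}$ lies in $T$. By optimality,
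$$(a+b+l\cos\theta)^2\le\big((a+b)\cos\theta+l\big)^2+(a-b)^2\sin^2\theta .$$
This simplifies to $l^2\ge4ab$. Applying (3) to the two neighbors gives $l\ge2\min\{t(x_{j-1}),t(x_j)\}/\rho_f$. The two values of $t$ differ by at most $l$, so each is at most $(\rho_f/2+1)l\le2\rho_fl$. $\square$

Next we show that, while $\pi$ stays around one edge, the weights of its segments are controlled by the first and the last.

**Lemma 2.3.** *Let $e$ be an edge and let $0<a\le b<m$. If $\tau_a,\dots,\tau_b$ all contain $e$, then*
$$\sum_{i=a}^{b+1}w_i\le40\rho_e^2\,(w_a+w_{b+1}).$$

**Proof.** Put $\rho=\rho_e$ and $W=w_a+w_{b+1}$. By Snell's law, $\mathbf p_a,\dots,\mathbf p_{b+1}$ all have the same component $\zeta$ along $e$, and $|\zeta|\le W/2$. The part of $\mathbf p_i$ orthogonal to $e$ has length $\mu_i=\sqrt{w_i^2-\zeta^2}$.

On the segments $s_a,\dots,s_{b+1}$, let $g$ be the weight times the arclength derivative of the distance to the line through $e$. Away from $e$, this is the radial component of the momentum. The function $g$ is nondecreasing, for three reasons:

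- Along a segment, the distance to a line is convex.
- At a bending point inside a face containing $e$, the radial direction is parallel to the face, so Snell's law preserves $g$.
- At a bending point on $e$, the function $g$ passes from a nonpositive to a nonnegative value.

The total increase of $g$ is at most $W$.

Call $s_{a+1},\dots,s_b$ the *inner* segments. An inner segment is a *crossing* if its carrier is a cell $T$. A crossing joins the two faces of $T$ at $e$. Let $\gamma$ be the angle between these faces. In the projection along $e$, the angle between the direction of motion and the radial direction falls from some $\psi\in[\gamma,\pi]$ to $\psi-\gamma$. By (2), the crossing $s_i$ therefore increases $g$ by
$$\mu_i\big(\cos(\psi-\gamma)-\cos\psi\big)\ge\mu_i(1-\cos\gamma)\ge\frac{\mu_i}{2\rho^2}.$$
So the sum of $\mu_i$ over all crossings is at most $2\rho^2W$.

All crossings of a fixed cell have the same value $\mu$ of $\mu_i$, and each lowers $\arccos(g/\mu)$ by $\gamma\ge1/\rho$. Since $g$ is monotone, that cell is crossed at most $\pi\rho$ times. At most $2\pi\rho$ cells contain $e$. Using $w_i\le\mu_i+|\zeta|$, the weights of the crossings sum to at most
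$$2\rho^2W+2\pi^2\rho^2|\zeta|\le12\rho^2W.$$

An inner segment whose carrier is a face has an endpoint inside that face. By Lemma 2.1(b), the other segment at that endpoint has a cell as carrier. That segment is at least as heavy, and it is a crossing or one of $s_a,s_{b+1}$. Each segment is used in this way at most twice.

Finally, at most one inner segment runs along $e$. Indeed, all segments under consideration weigh at least $w(e)$, so two of them along $e$ could be merged with everything between them. Such a segment weighs at most $W$. The total is at most $3(12\rho^2W+W)+W\le40\rho^2W$. $\square$

**Theorem 2.1.** *Every reduced shortest path between two vertices satisfies*
$$\sum_{i=1}^{m-1}(w_i+w_{i+1})\,\frac{r(x_i)}{\rho_{\tau_i}^3}\le480\,\|\pi\|.$$

**Proof.** For an edge $e=AB$, put $\chi_e=\min(\lambda_A,\lambda_B)$. This function is positive exactly where the carrier contains $e$. In particular, it vanishes at $x_0$ and $x_m$.

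Fix $\theta>0$, and apply Lemma 2.3 to every maximal run of indices with $\chi_e(x_i)>\theta$. This gives
$$\sum_{i:\ \chi_e(x_i)>\theta}(w_i+w_{i+1})\le80\rho_e^2\sum_{i\in J(\theta)}w_i,$$
where $J(\theta)$ indexes the segments with exactly one endpoint satisfying $\chi_e>\theta$. Integrating over $\theta$, we obtain
$$\sum_i(w_i+w_{i+1})\chi_e(x_i)\le80\rho_e^2\sum_iw_i\,|\chi_e(x_i)-\chi_e(x_{i-1})|\le\frac{80\rho_e^3}{|e|}\sum_{i:\ \sigma_i\supseteq e}w_il_i .$$
The last step uses $1/h_T\le\rho_e/|e|$ for $T\supset e$. Multiply by $|e|/\rho_e^3$ and sum over $e$. A simplex has at most six edges, so
$$\sum_i(w_i+w_{i+1})\sum_{e\subseteq\tau_i}\frac{|e|\,\chi_e(x_i)}{\rho_e^3}\le480\|\pi\|.$$
Let $A$ be a vertex with the largest barycentric coordinate at $x_i$. Summing over the other vertices $B$ of $\tau_i$, we have
$$r(x_i)\le|x_iA|\le\sum_B\lambda_B(x_i)|AB|=\sum_B|AB|\,\chi_{AB}(x_i).$$
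Since $\rho_e\le\rho_{\tau_i}$ for $e\subseteq\tau_i$, the theorem follows. $\square$

### 2.3 Additive nearest neighbors between two planes

We use two classical results. Given $k$ functions on a plane and $k'$ query points in that plane, a minimizing function for every query can be found in $O((k+k')\log(k+1))$ total time in each of these cases:

- **Fact A.** The functions are affine. This uses a three-dimensional convex hull and point location [14].
- **Fact B.** The functions are $q\mapsto a(p)+|pq|$, with the sites $p$ in the same plane. This uses an additively weighted Voronoi diagram [10] and point location [9].

We also need the case of sites and queries in different planes. Put
$$K^-=[-1,1]^2\times[-3,-1],\qquad K^+=[-1,1]^2\times[1,3].$$
Let $P\subset K^-$ and $Q\subset K^+$ be finite and nonempty. Give each $p\in P$ a real additive weight $a(p)$, and let $F(q)=\min_{p\in P}(a(p)+|pq|)$. A pair $(p,q)$ is *$\beta$-tight* if $a(p)+|pq|\le F(q)+\beta$.

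**Theorem 2.2.** *Suppose that $P$ lies in a given plane and $Q$ lies in a given plane. Let $0<\alpha\le1$ and $M=|P|+|Q|+1/\alpha$. An $\alpha$-tight pair $(p,q)$ for every $q\in Q$ can be found in $O(M\log^2M)$ total time.*

Lines in space have four parameters. The next lemma shows that tight pairs essentially use only two of them. We call the plane $z=0$ the *midplane*.

**Lemma 2.4.** *Let $(p,q)$ and $(p',q')$ be $\beta$-tight. Suppose their segments have unit directions $u,u'$ and meet the midplane at $o,o'$. Then $|u-u'|\le3|oo'|+2\sqrt\beta$.*

**Proof.** Adding the two tightness conditions gives
$$|pq|+|p'q'|\le|pq'|+|p'q|+2\beta.\tag{4}$$
Put $\Delta=o'-o$, $U=|u-u'|$, $l=|po|$ and $l'=|o'q'|$. Then $l,l'\ge1$ and $q'-p=lu+\Delta+l'u'$. Hence
$$|pq'|^2=(l+l')^2-ll'U^2+2\Delta\cdot(lu+l'u')+|\Delta|^2.$$
The inequality $\sqrt{X^2+Y}\le X+Y/(2X)$ yields
$$|pq'|\le|po|+|o'q'|-\tfrac14U^2+\Delta\cdot u_1+\tfrac14|\Delta|^2,$$
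where $u_1$ is a convex combination of $u$ and $u'$. Symmetrically,
$$|p'q|\le|p'o'|+|oq|-\tfrac14U^2-\Delta\cdot u_2+\tfrac14|\Delta|^2$$
for another convex combination $u_2$. Substitute both bounds in (4) and use $|u_1-u_2|\le U$. We get $U^2\le2|\Delta|U+|\Delta|^2+4\beta$, which implies the claim. $\square$

**Proof of Theorem 2.2.** Every line through $K^-$ and $K^+$ has the form $\{(y+zk,z):z\in\mathbb R\}$ with $y,k\in[-1,1]^2$. Its upward unit direction has $z$-coordinate at least $1/\sqrt3$.

We work at the scales $s=2,1,\frac12,\dots$. A *tube* is a closed dyadic cube of side $s$ in the parameter space $[-1,1]^4$, viewed as a set of lines. Its *axis* is the line at its center, and its *base* is its square of values of $y$.

A *box* is a closed dyadic subcube of $K^-$ or $K^+$ of side $s$. We assign each input point to one box containing it, consistently across scales, and keep only the boxes that receive a point. A tube is *incident* to a box if one of its lines meets the box. The tube then *reaches* the points assigned to that box. Incidence is a system of constantly many linear inequalities in $z$, so it can be tested in constant time.

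A reached point is within $2\sqrt2s+\sqrt3s\le5s$ of the axis. Suppose a tube with axis direction $u$ reaches $p\in P$ and $q\in Q$, and let $\bar u$ be the unit direction of $pq$. The sine of the angle between $u$ and $\bar u$ is at most $10s/|pq|$. It also equals $|u-\bar u||u+\bar u|/2\ge|u-\bar u|/\sqrt3$. Since $|pq|\ge2$, we get
$$|u-\bar u|\le9s,\qquad 0\le|pq|-u\cdot(q-p)=\tfrac12|pq|\,|u-\bar u|^2\le75s^2.\tag{5}$$
Moreover, $pq$ and the axis meet the midplane within $5\sqrt3s\le9s$ of each other.

*The procedure.* For the analysis, fix an exact minimizer $p^*(q)$ for every $q$. We maintain a set of *candidate* tubes such that every line $p^*(q)q$ belongs to a candidate. At $s=2$ the only tube is a candidate. At each scale we do the following.

1. Discard the candidates that reach no site. For each remaining candidate $\omega$, with axis direction $u_\omega$, find a reached site $p_\omega$ minimizing $a(p)-u_\omega\cdot p$. Put $\ell_\omega(q)=a(p_\omega)+u_\omega\cdot(q-p_\omega)$.
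2. For each $q\in Q$, compute the minimum $\tilde F(q)$ of $\ell_\omega(q)$ over the candidates reaching $q$. If $75s^2\le\alpha$, output the corresponding pairs $(p_\omega,q)$ and stop.
3. Let $\omega$ *survive* if it reaches some $q$ with $\ell_\omega(q)\le\tilde F(q)+75s^2$. The candidates at scale $s/2$ are the 16 children of each survivor.

*Correctness.* A candidate $\omega^*$ containing the line $p^*(q)q$ reaches both points, so $\ell_{\omega^*}(q)\le F(q)$. By (5), every candidate $\omega$ reaching $q$ satisfies
$$\ell_\omega(q)\ge a(p_\omega)+|p_\omega q|-75s^2\ge F(q)-75s^2.$$
Hence $F(q)-75s^2\le\tilde F(q)\le F(q)$. It follows that $\omega^*$ survives and that the output pairs are $75s^2$-tight. It also follows that every survivor reaches a $150s^2$-tight pair.

*The number of candidates.* Take two survivors with the same base. Their tight pairs meet the midplane within $18s$ of each other. By Lemma 2.4 and (5), their axis directions differ by $O(s)$, and so do their slopes $k$. Each base thus has $O(1)$ survivors. Consequently, at every scale, each base has $O(1)$ candidates.

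*The number of incidences.* Let $H$ be the plane of $P$; the argument for $Q$ is the same. Consider a candidate whose axis makes an angle $\varphi$ with $H$, and put $\nu=s+\sin\varphi$. Each incident box contains a point of $H$ within $5s$ of the axis. The projections of these points to the axis lie in an interval of length $O(s/\nu)$. So there are $O(1/\nu)$ incident boxes. If there is at least one, the axis meets the midplane within $O(\nu)$ of $H$.

Every axis makes an angle of more than $35^\circ$ with the midplane. If $H$ makes an angle of at most $15^\circ$ with the midplane, then $\varphi\ge20^\circ$ for all candidates, and there are $O(s^{-2})$ incidences.

Otherwise, consider the candidates that have an incidence and satisfy $\nu\in[\nu_0,2\nu_0)$, where $\nu_0\ge s$. Their bases lie in a strip of width $O(\nu_0)$. There are therefore $O(\nu_0/s^2)$ of them, with $O(s^{-2})$ incidences in total. Summing over dyadic $\nu_0$ gives $O(s^{-2}\log(4/s))$ incidences.

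*Running time.* If a tube is incident to a box, their parents are incident too. So the incidences at each scale are generated from those at the previous scale, in constant time per old incidence.

Each of the three steps is carried out box by box using Fact A. In Step 2, the functions $\ell_\omega$ are affine on the plane of $Q$. In Step 1, fix $o\in H$. Up to a term independent of $p$, the objective is $a(p)-u_\omega\cdot(p-o)$. This is an affine function of the projection of $u_\omega$ to the directions of $H$. Step 3 minimizes $u_\omega\cdot q-\tilde F(q)$ over $q$ and is handled like Step 1.

One scale therefore takes $O((|P|+|Q|+s^{-2}\log(4/s))\log M)$ time. There are $O(\log M)$ scales, and the last has $s^{-2}=O(1/\alpha)$. The bound follows. $\square$

## 3 Discretization of $\mathcal D$

### 3.1 Placement of Steiner points

For each simplex $\sigma$, put
$$\eta_\sigma=\frac{\varepsilon}{10^4\rho_\sigma^3},\qquad b_\sigma=\frac{\varepsilon d_\sigma}{20}.$$
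Neither quantity increases when $\sigma$ is enlarged.

**Definition 3.1.** The *vicinity* $U(v)$ of a vertex $v$ consists of the points of the cells at $v$ whose distance from $v$ is less than $b_v$.

On $U(v)$ we have $\lambda_v>0.95$, so the vicinities are disjoint. A point $x$ with carrier $\sigma$ that lies in no vicinity has $r(x)\ge b_\sigma$.

We subdivide each edge by a binary tree whose root is the edge itself. We subdivide each face $f$ by a quadtree whose root is a square of side $\operatorname{diam}f$ containing $f$.

Let $\sigma$ be the edge or face, and let $B$ be a tree region of diameter $s$ that meets $\sigma$. Let $r_B$ be the larger of $b_\sigma$ and the distance from $B\cap\sigma$ to the vertices of $\sigma$. For a face, let $t_B$ be the distance from $B\cap\sigma$ to the boundary of $\sigma$. For an edge, let $t_B=0$. We split $B$ exactly when
$$s>\eta_\sigma r_B\quad\text{and}\quad s^2>\eta_\sigma r_Bt_B/\rho_\sigma.\tag{6}$$

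**Definition 3.2.** The Steiner points *owned* by $\sigma$ are the corners of the convex sets $B\cap\sigma$, over all leaves $B$ meeting $\sigma$. Each vertex of $\mathcal D$ owns itself. A *node* is a point together with its owner. The *nodes of a cell* are those owned by its vertices, edges and faces.

**Definition 3.3.** The *tolerance* $\kappa(q)$ of a node $q$ owned by $\sigma$ is $\eta_\sigma$ times its distance to the nearest vertex of $\sigma$.

**Lemma 3.1.** *(a) A cell $T$ has $N_T=O(\rho_T^4\Lambda_T^2/\varepsilon)$ nodes, and they can be constructed within the same time bound.*

*(b) A ball of radius $O(\eta_Tb_T)$ contains $O(1)$ nodes of $T$.*

**Proof.** Fix an edge or face $\sigma$ of $T$, and drop the subscript $\sigma$. A split region has $s>\eta b$. So all leaves have diameter more than $\eta_Tb_T/2$. Each leaf contributes $O(1)$ nodes, which proves (b).

There are $O(\Lambda_T)$ possible values of $s$ and $O(\Lambda_T)$ dyadic ranges $R\le r_B<2R$. Fix one of each. The split regions of this kind lie within $2R+s$ of a vertex, and they satisfy $s>\eta R$. If $s\ge R$, there are $O(1)$ of them.

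Suppose $s<R$. On an edge there are $O(R/s)=O(1/\eta)$ such regions. On a face, (6) places them within $s+\rho s^2/(\eta R)$ of a side. Their number is therefore
$$O\Big(\frac Rs\Big(1+\frac{\rho s}{\eta R}\Big)\Big)=O(\rho/\eta).$$
Summing over $s$ and $R$ proves (a). $\square$

**Lemma 3.2.** *Let $y$ lie in no vicinity, and let its carrier $\sigma$ be an edge or a face. There is a random node $q$ owned by $\sigma$, with $\mathbb Eq=y$ and $\kappa(q)\le2\eta_\sigma r(y)$, for which one of the following holds:*

*(I) $|yq|\le\eta_\sigma r(y)$ always;*

*(II) $\sigma$ is a face, and $|yq|^2\le\eta_\sigma r(y)t(y)/\rho_\sigma$ always.*

**Proof.** Take a leaf $B$ containing $y$. Write $y$ as a convex combination of the corners of $B\cap\sigma$, and use the coefficients as probabilities. We have $r_B\le r(y)$ and, for a face, $t_B\le t(y)$. Since $B$ violates (6), either (I) or (II) holds. In both cases $|yq|\le r(y)$, which gives the bound on $\kappa(q)$. $\square$

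### 3.2 A lower bound on the number of Steiner points

Our Steiner points, like those of [1], depend only on the geometry and on $\varepsilon$. Under this restriction their number is nearly optimal.

**Proposition 3.1.** *For every $n$ divisible by 3 there is a domain with $n$ cells and $\mathcal C(\mathcal D)=O(1)$ that has the following property. Let $S$ be a finite point set. Suppose that, for all weights, any two vertices are joined by a $(1+\varepsilon)$-approximate shortest path that can be cut at points of $S$ into parts, each lying in one cell or in two cells sharing a face. Then $|S|=\Omega(n/\varepsilon)$.*

The algorithm does not rely on this proposition. Its proof is in the Appendix.

## 4 Discrete paths

The directed multigraph $G_\varepsilon$ has the nodes of Definition 3.2. For every cell $T$ and every ordered pair $p,q$ of distinct nodes of $T$, it has an edge of cost $w_T|pq|$. A path in $G_\varepsilon$ traces a path in $\mathcal D$ of no greater cost.

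Our algorithm relaxes edges only approximately. To leave room for this, we give each edge the *padded cost*
$$c^+(p,q;T)=w_T\big((1+\varepsilon/9)|pq|+\kappa(p)\big).$$

**Theorem 4.1.** *Let $\pi$ be a shortest path between distinct vertices $v_0$ and $v$. Some path from $v_0$ to $v$ in $G_\varepsilon$ has padded cost at most $(1+\varepsilon)\|\pi\|$.*

**Proof.** We may assume that $\pi=(x_0,\dots,x_m)$ is reduced.

**Step 1: clearing the vicinities.** List in order the points $x_i$ that lie in vicinities. Whenever two consecutive entries $x_a\in U(v')$ and $x_b\in U(v'')$ have $v'\ne v''$, call the subpath from $x_a$ to $x_b$ a *piece*. The first piece starts in $U(v_0)$ and the last ends in $U(v)$. Each piece after the first starts in the vicinity where the previous one ends. We replace every piece by a path from $v'$ to $v''$ and discard the rest of $\pi$.

The *head* of a piece is its part before $\lambda_{v'}$ first equals $1/2$. Its *tail* is its part after $\lambda_{v''}$ last equals $1/2$. These parts are disjoint, and their lengths are at least $0.45d_{v'}$ and $0.45d_{v''}$.

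Let $s_i$ be a lightest segment overlapping the head in positive length, and let $s_j$ be such a segment for the tail. Then $i\le j$, $v'\in\sigma_i$ and $v''\in\sigma_j$. Replace the piece by
$$v',\ x_i,\ \dots,\ x_{j-1},\ v'',$$
which is a single segment if $i=j$. The new segments lie in $\sigma_i,\dots,\sigma_j$, and we charge them at the rates $w_i,\dots,w_j$.

The segments dropped before $s_i$ weigh at least $w_i$, and those dropped after $s_j$ weigh at least $w_j$. By the triangle inequality, the charge exceeds the cost of the piece by at most $w_ib_{v'}+w_jb_{v''}$. This is at most $\varepsilon/9$ times the combined cost of the head and the tail.

Concatenating the replacements gives a path $y_0=v_0,\dots,y_k=v$. For its $j$-th segment, choose a cell $T_j$ that contains it and whose weight is its rate $\bar w_j$. Then
$$\sum_j\bar w_j|y_{j-1}y_j|\le(1+\varepsilon/9)\|\pi\|.\tag{7}$$

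Put $\epsilon_j=\eta_\sigma r(y_j)$, where $\sigma$ is the carrier of $y_j$. This is zero at vertices. Every other $y_j$ is a bending point of $\pi$ outside the vicinities, and its two rates are its original two weights. Theorem 2.1 therefore gives
$$\sum_j\bar w_j(\epsilon_{j-1}+\epsilon_j)\le0.048\,\varepsilon\|\pi\|.\tag{8}$$
The conclusion of Lemma 2.2 still holds for the new path, because each new segment has a vertex as an endpoint and is covered by (3).

**Step 2: rounding.** Keep the vertices fixed. Independently replace every other $y_j$ by the random node $q_j$ of Lemma 3.2. Consecutive nodes are then equal or are joined by an edge belonging to $T_j$.

Consider the segment $y_{j-1}y_j$, of length $l$. Let $\xi$ be the change in the vector $y_j-y_{j-1}$ caused by its endpoints of type (II). Since $\mathbb E\xi=0$,
$$\mathbb E|y_j-y_{j-1}+\xi|\le\sqrt{l^2+\mathbb E|\xi|^2}\le l+\frac{\mathbb E|\xi|^2}{2l}.$$
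By Lemma 2.2, an endpoint $y_i$ of type (II) has squared displacement at most $2l\epsilon_i$. By independence, the contributions of the two endpoints to $\mathbb E|\xi|^2$ add. Any other endpoint $y_i$ moves by at most $\epsilon_i$. Hence
$$\mathbb E|q_{j-1}q_j|\le|y_{j-1}y_j|+\epsilon_{j-1}+\epsilon_j.$$

Also $\kappa(q_j)\le2\epsilon_j$. By (7) and (8), the expected padded cost is at most
$$\big[(1+\varepsilon/9)(1+\varepsilon/9+0.048\varepsilon)+0.096\varepsilon\big]\|\pi\|\le(1+\varepsilon)\|\pi\|.$$
Some outcome is no worse than the expectation. $\square$

Randomness is used only in this existence proof.

## 5 An algorithm for computing approximate shortest paths in $G_\varepsilon$

We first describe the search for an abstract grouping of the edges. We then construct the groups and bound the time.

### 5.1 General structure of the algorithm

A *group* of a cell $T$ consists of two nonempty sets $P,Q$ of its nodes and two positive numbers $L,E$ such that, for all $p\in P$ and $q\in Q$,
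$$\operatorname{diam}P\le L/2\le|pq|,\qquad E\le\frac\varepsilon9|pq|+\kappa(p).\tag{9}$$
The group *covers* the edges of $T$ from $P$ to $Q$. Edges covered by no group are called *short*. Only the short edges are stored explicitly.

Each node $q$ has a label $\delta(q)$, which is initially $0$ at the source $v_0$ and $\infty$ elsewhere. To *relax* an edge $(p,q)$ of $T$ is to test whether $\delta(p)+w_T|pq|<\delta(q)$. If so, we lower $\delta(q)$ to that value and make $p$ the predecessor of $q$. A priority queue holds the unsettled nodes with finite labels, keyed by label, together with the scheduled groups.

> **ALGORITHM Paths$(G_\varepsilon,v_0)$**
>
> While the queue is nonempty, extract an item of minimum key.
>
> 1. If the item is a node $p$, settle it and relax the short edges leaving it. Schedule each group with $p\in P$ that has never been scheduled, with key $\delta(p)+w_TL/2$.
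> 2. If the item is a group, let $P'$ be the set of settled nodes of $P$. For each $q\in Q$, find $p'\in P'$ minimizing $\delta(p')+w_T|p'q|$ up to an additive error $w_TE$, and relax $(p',q)$.

**Lemma 5.1.** *At termination, the predecessor pointers give a $(1+\varepsilon)$-approximate shortest path from $v_0$ to every vertex of $\mathcal D$.*

**Proof.** Let $p_0$ be the node that schedules a given group. Inductively, the extracted keys are nondecreasing. Indeed, by (9), every value offered by the group is at least $\delta(p_0)+w_TL/2$, which is its key. So settled labels never change, and each finite label is the cost in $G_\varepsilon$ of the path given by the pointers.

We claim that the final labels satisfy $\delta(q)\le\delta(p)+c^+(p,q;T)$ for every edge with $\delta(p)<\infty$. This is clear for short edges. For an edge covered by a group with $p\in P'$, it follows from (9).

If $p\notin P'$, then $p$ is settled after the group is extracted. Hence $\delta(p)\ge\delta(p_0)+w_TL/2\ge\delta(p_0)+w_T|p_0p|$. Since $p_0\in P'$,
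$$\delta(q)\le\delta(p_0)+w_T(|p_0q|+E)\le\delta(p)+w_T(|pq|+E)\le\delta(p)+c^+(p,q;T).$$
Summing the claim along the path of Theorem 4.1 proves the lemma. $\square$

### 5.2 Implementation details and analysis

#### 5.2.1 Construction of the groups

Fix a cell $T$, and assign each of its nodes to one face of $T$ containing it. Build an octree on these nodes, starting from a cube of side $D_T$ and keeping only nonempty cubes. Stop at the first level with side at most $\eta_Tb_T$. There are $O(\Lambda_T)$ levels.

Two cubes of side $s$ are *far* if the distance $L$ between their centers is at least $4s$. Select the ordered far pairs whose parents are not far. These satisfy $4s\le L<10s$, so each cube occurs in $O(1)$ of them. They are found top-down in $O(N_T\Lambda_T)$ time.

For each selected pair and each ordered pair $(f,f')$ of faces of $T$, let $P$ be the nodes of the first cube assigned to $f$. Let $Q$ be the nodes of the second cube assigned to $f'$. If both sets are nonempty, form a group with this $L$ and with
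$$R=\max\{L,\ \operatorname{dist}(P,\text{vertices of }T)\},\qquad E=\eta_TR/4.$$

Each cube lies in the ball of radius $L/4$ about its center, which gives the first part of (9). If $R=L$, then $E\le\varepsilon|pq|/9$. Otherwise $E\le\kappa(p)$ for every $p\in P$. So (9) holds.

An edge is short only if its endpoints lie in bottom-level cubes that are not far. By Lemma 3.1(b), there are $O(N_T)$ short edges in $T$. Each node belongs to $O(1)$ groups of $T$ per level, so
$$\sum_{\text{groups of }T}(|P|+|Q|)=O(N_T\Lambda_T)=O(\rho_T^4\Lambda_T^3/\varepsilon).\tag{10}$$

#### 5.2.2 Implementation of Step 2

We use the additive weights $\delta(p)/w_T$. If $f=f'$, Fact B performs Step 2 exactly.

If $f\ne f'$, apply a similarity of ratio $4/L$ that takes the two cube centers to $(0,0,-2)$ and $(0,0,2)$. Scale the additive weights by the same ratio. Now $P'\subset K^-$ and $Q\subset K^+$. Apply Theorem 2.2 with $\alpha=\min\{1,\eta_TR/L\}$. In the original scale, the error is at most $\alpha L/4\le E$.

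**Lemma 5.2.** *The searches for all groups of $T$ take $O(\rho_T^4\Lambda_T^5/\varepsilon)$ time.*

**Proof.** Each group is processed at most once. We bound the sum of $1/\alpha\le1+L/(\eta_TR)$ over the groups with $f\ne f'$. The terms equal to 1 are covered by (10).

Fix a side length $s$ and a dyadic range $R_0\le R<2R_0$. There are $O(\Lambda_T^2)$ such choices, and $R_0\ge2s$ for each that occurs. Every $p\in P$ is within $15s$ of a point of $f'$. By (2), it is therefore within $15\rho_Ts$ of the line through the edge $f\cap f'$. In addition, some $p\in P$ is within $2R_0$ of a vertex of $T$.

So the first cube of the group meets one of $O(1)$ rectangles of size $O(R_0)\times O(\rho_Ts)$. There are thus $O(\rho_TR_0/s)$ such groups. Each has $L/(\eta_TR)=O(s/(\eta_TR_0))$, so together they contribute $O(\rho_T/\eta_T)=O(\rho_T^4/\varepsilon)$.

With (10), this shows that the quantities $M$ of Theorem 2.2 sum to $O(\rho_T^4\Lambda_T^3/\varepsilon)$. In particular, $\log M=O(\Lambda_T)$ for each group. Theorem 2.2 and Fact B now give the bound. $\square$

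#### 5.2.3 Complexity of the algorithm and the main result

We keep one binary heap per simplex. The heap of a cell holds its scheduled groups, and the heap of any other simplex holds the queued nodes that it owns. A top heap, of size $O(n)$, holds the minima of these heaps. An operation on a node or group of $T$ then takes $O(\log n+\Lambda_T)$ time.

By (10), the cell $T$ accounts for $O(\rho_T^4\Lambda_T^3/\varepsilon)$ queue operations, relaxations and scheduling tests. Finally, $\Lambda_T\le\log\frac{2\rho_TD_T}{d_T}\cdot\log\frac2\varepsilon$. Together with Lemmas 3.1, 5.1 and 5.2, these bounds prove the main result.

**Theorem 5.1.** *Let $\mathcal D$ be a connected polyhedral domain of $n$ tetrahedra with arbitrary positive weights, and let $\varepsilon\in(0,1)$. A tree of $(1+\varepsilon)$-approximate shortest paths from a given vertex to all other vertices can be computed deterministically in time*
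$$O\Big(\frac1\varepsilon\sum_T\rho_T^4\Lambda_T^3\big(\log n+\Lambda_T^2\big)\Big)=O\Big(\mathcal C(\mathcal D)\,\frac n\varepsilon\,\log^3\frac2\varepsilon\,\Big(\log n+\log^2\frac2\varepsilon\Big)\Big).$$

## 6 Conclusions

Up to logarithmic and geometric factors, Theorem 5.1 improves the running time of [1] by a factor of $\varepsilon^{-3/2}$. A factor $\varepsilon^{-1}$ comes from charging rounding errors to the whole path. The remaining $\varepsilon^{-1/2}$ comes from relaxing edges between two-dimensional sets of nodes at once.

Proposition 3.1 shows that listing a smaller weight-independent discretization with local edges cannot lower the exponent further. It is not a lower bound for WSP3D itself, and an algorithm that adapts its points to the weights might be faster. We also leave open whether the dependence on the shapes of the cells can be removed.

## A Appendix: Proof of Proposition 3.1

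**The domain.** Use coordinates $(X,Y,Z)$, and put
$$A=(0,0,-1),\quad B=(0,0,1),\quad C=(0,1,0),\quad D=(1,0,0),$$
$$v=(-1,2,-1),\qquad v'=(2,-1,1).$$
A *block* consists of the cells $T_1=ABCv$, $T_2=ABCD$ and $T_3=ABDv'$. The domain is a chain of $n/3$ copies of the block, translated by consecutive multiples of $v'-v$. On a block, the function $X-Y$ has its unique minimum at $v$ and its unique maximum at $v'$. So consecutive blocks share only a vertex. It suffices to prove $|S\cap T_2|=\Omega(1/\varepsilon)$ for one block.

**The weights.** For $\alpha,\beta\in[\frac1{10},\frac15]$, put
$$\mathbf p_1=\Big(\frac1{1-\alpha},\frac{-2}{1+\beta},1\Big),\quad \mathbf p_2=\Big(\frac2{1+\alpha},\frac{-2}{1+\beta},1\Big),\quad \mathbf p_3=\Big(\frac2{1+\alpha},\frac{-1}{1-\beta},1\Big).$$
Give $T_j$ the weight $|\mathbf p_j|\in[1,4]$, and let $u_j=\mathbf p_j/|\mathbf p_j|$. The points
$$x=\Big(0,\frac{2(\alpha+\beta)}{1+\beta},-\alpha\Big)\in ABC,\qquad y=\Big(\frac{2(\alpha+\beta)}{1+\alpha},0,\beta\Big)\in ABD$$
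satisfy
$$x-v=(1-\alpha)\mathbf p_1,\qquad y-x=(\alpha+\beta)\mathbf p_2,\qquad v'-y=(1-\beta)\mathbf p_3.$$

**Near-optimal paths stay close to $vxyv'$.** We use the classical calibration argument (cf. [8, 11]). The function $\phi$ defined by $\phi(q)=\mathbf p_j\cdot q$ on $T_j$ is continuous on the block. Let $\pi$ be a path from $v$ to $v'$ in the block, with unit tangent $u$. At each point, let $j$ index a cell supplying the weight. Then
$$\|\pi\|-\big(\phi(v')-\phi(v)\big)=\frac12\int_\pi|\mathbf p_j|\,|u-u_j|^2.$$
So $vxyv'$ is a shortest path. A $(1+\varepsilon)$-approximate path has length $O(1)$. By the Cauchy–Schwarz inequality, it satisfies $\int_\pi|u-u_j|=O(\sqrt\varepsilon)$.

Define a map $\Phi$ from the block to the plane $X=0$. On $T_1$ and $T_2$, project along $u_1$ and $u_2$ respectively. On $T_3$, project along $u_3$ to the plane $Y=0$, and then along $u_2$. The map $\Phi$ is continuous. On each $T_j$ it is linear, has bounded norm, and annihilates $u_j$.

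Therefore $\Phi$ stays within $O(\sqrt\varepsilon)$ of $\Phi(v)=x$ along an approximate path. In particular, every point of such a path in $T_2$ is within $O(\sqrt\varepsilon)$ of the line $xy$.

**Counting.** Take the approximate path from $v$ to $v'$ provided by the hypothesis. Removing $T_2$ separates $v$ from $v'$. No cell, and no pair of cells sharing a face, meets both sides. So the path contains a point $q=(X,Y,Z)\in S\cap T_2$. Any excursions outside the block are loops at $v$ or $v'$ and may be deleted. Hence $q$ is within $O(\sqrt\varepsilon)$ of the line $xy$.

That line is given by the equations
$$(2-X)\alpha=X-2Z,\qquad(2-Y)\beta=Y+2Z.$$
On $T_2$ we have $2-X\ge1$ and $2-Y\ge1$. So the point
$$\Psi(q)=\Big(\frac{X-2Z}{2-X},\ \frac{Y+2Z}{2-Y}\Big)$$
is within $O(\sqrt\varepsilon)$ of $(\alpha,\beta)$. The map $\Psi$ does not depend on the weights. Thus disks of radius $O(\sqrt\varepsilon)$ about the points of $\Psi(S\cap T_2)$ cover the square $[\frac1{10},\frac15]^2$. Comparing areas gives $|S\cap T_2|=\Omega(1/\varepsilon)$. $\square$
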